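# Transducer equivalence on unordered forests by bounded testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boiret, Piórkowski and Schmude proved that functionality and equivalence are decidable for register automata and MSO transductions on unordered forests. They also proved that both problems are undecidable for register automata over polynomials with substitution. We give simpler, self-contained proofs of these results. For decidability, we compute a height in advance and compare the transducers on all inputs up to that height. No ideals, Gröbner bases, algebraic closures or streaming tree transducers are needed. For undecidability, we store each counter of a Minsky machine as a falling factorial, so that an illegal instruction erases the register.

## 1. The theorems and what is new

The following are the positive and negative results of Boiret, Piórkowski and Schmude [3]. Definitions are in Section 2.

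**Theorem 1.** *Functionality, and equivalence of functional transducers, are decidable for:*

*(a) nondeterministic bottom-up register automata, with unrestricted copying, whose registers hold unordered forests and contexts with one hole, or with any bounded number of holes;*

*(b) MSO transductions from unordered forests to unordered forests.*

**Theorem 2.** *For register automata over $\mathbb Q[x]$ with addition, multiplication and substitution, equivalence of deterministic automata is undecidable on word inputs. Functionality is undecidable on words over a one-letter alphabet.*

### Previous proofs

For Theorem 1(a), [3] encodes forests by polynomials and then invokes the "Hilbert method" for deciding whether a polynomial tree automaton outputs only zero. For tree inputs this method is due to Seidl, Maneth and Kemper [14]; see [4, 5] for later accounts. It runs two semi-algorithms. One searches for a counterexample, and the other searches for an inductive family of polynomial ideals. It needs Hilbert's basis theorem, a treatment of products of algebraic sets, and an effective test of the candidate ideals. For word inputs, an Ackermannian upper bound is known [2].

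For Theorem 1(b), [3] orders the output forest and invokes the theorem of Alur and D'Antoni [1] that bottom-up streaming tree transducers capture MSO transductions. It then translates these transducers into register automata and applies part (a).

For Theorem 2, [3] simulates a two-counter machine with six registers, including a clock, a growing zero-test polynomial and an error witness. Later adaptations by Schmude [11] and by Xiao and Sun [16] keep the test polynomial and the witness.

### What is new

1. **A small-counterexample lemma replaces the Hilbert method.** Lemma 3 bounds the height of a counterexample using only the dimension and the degree. Its proof uses Dickson's lemma and a dimension count. The algorithm for Theorem 1(a) is then to run the transducers on finitely many inputs.

2. **Theorem 1(b) is proved by counting.** The polynomial of the output forest is a weighted count of MSO-definable decorations of the input. This removes the theorem of [1] and the translations around it. Only the linear case of Lemma 3 is needed. The inclusion of MSO transductions in register automata, an intermediate result of [3], is bypassed and not reproved.

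3. **Theorem 2 follows from three identities.** We use two registers, with no clock, test polynomial or witness. A short addition makes equivalence undecidable even for deterministic automata over one letter.

Several ingredients are known. The forest polynomial and its Eisenstein argument come from [3]; we handle labels and holes directly. Complete polynomial invariants of rooted trees go back to Gordon and McMahon [8], and Liu [9] expresses one as a generating function of subtrees. Counting MSO-definable objects with tree automata is standard [6]. The linear case of Lemma 3 is essentially Seidl's argument [13]. Step 1 of its proof is a variant of Seidenberg's bound on ascending chains [12], and polynomial invariants for tree transducers come from [14]. I have not seen the general form of Lemma 3 in the literature.

### Classical facts used

We use König's lemma, Eisenstein's criterion, unique factorisation in $\mathbb Q[x]$, and the following.

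- **Dickson [7].** In every infinite sequence of monomials in $n$ variables, some monomial divides a later one.
- **Thatcher–Wright [15].** An MSO sentence on ranked trees can be effectively converted into an equivalent complete deterministic bottom-up finite automaton. Equivalence of finite tree automata is decidable.
- **Minsky [10].** It is undecidable whether a deterministic two-counter machine, started with both counters zero, reaches a given state.

## 2. Definitions

A *forest* is a finite multiset of finite, unordered, rooted trees, taken up to isomorphism. Labels come from a finite set of natural numbers. Forests are generated from the empty forest $\emptyset$ by union $h+h'$ and by the operations $a(h)$, which put a root labelled $a$ above $h$.

A *context* is a forest in which leaves may also be labelled by *holes* from a finite set $Y$. Substitution $h[y:=h']$ replaces each leaf $y$ by the trees of $h'$. Simultaneous substitution may also be allowed.

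A *register automaton* reads a ranked tree bottom-up. It has finitely many states, registers, and rules $\sigma(q_1,\dots,q_r)\to q$. Each rule gives the new register values as terms built from constants, the available operations, and the registers of the $r$ children. A term may use a register any number of times. Each final state has an output term. Words are trees with unary letters and one leaf symbol.

In Theorem 1(a), the operations are union, adding a root, and substitution. There is a given bound $M$ on the number of hole occurrences in every value computed during a run, including the values of subterms. In [3] this bound is enforced by sorts. The one-hole algebra is the case $M=|Y|=1$.

An *MSO transduction* with $k$ copies has set parameters $\bar X$ and MSO formulas

$$\delta(\bar X),\qquad \nu_{i,a}(u,\bar X),\qquad \varepsilon_{i,j}(u,v,\bar X)\qquad(1\le i,j\le k)$$

over the labels and child relation of the input. Each choice of $\bar X$ satisfying $\delta$ gives an output. This output has a node $(u,i)$ labelled $a$ when $\nu_{i,a}$ holds, and its node $(v,j)$ is a child of its node $(u,i)$ when $\varepsilon_{i,j}$ holds. The output is required to be a forest.

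A transducer is *functional* if each input has at most one output. Say that $T_1$ and $T_2$ *agree* if, on every input, every output of $T_1$ equals every output of $T_2$. Then:

- a transducer is functional exactly when it agrees with itself;
- two functional transducers are equivalent exactly when they agree and have the same domain.

The domains will be effectively regular tree languages, so the task is to decide agreement.

## 3. Small counterexamples

Let $K$ be a field. Suppose each letter $\sigma$ of rank $r$ is interpreted by a polynomial map $f_\sigma:(K^n)^r\to K^n$. Every tree then has a value,

$$\operatorname{val}(\sigma(t_1,\dots,t_r))=f_\sigma(\operatorname{val}t_1,\dots,\operatorname{val}t_r).$$

Let $D\ge1$ be such that every coordinate of every $f_\sigma$ has degree at most $D$ in each of its $r$ vector arguments separately. Leaves have height 1.

**Lemma 3.** *There is a number $N$, computable from $n$ and $D$ alone, with the following property. If a polynomial $g$ of degree at most $D$ vanishes at the values of all trees of height at most $N$, then it vanishes at the values of all trees. For $D=1$ one can take $N=n+1$.*

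**Proof.** For $S\subseteq K^n$, let $I_d(S)$ be the vector space of polynomials of degree at most $d$ that vanish on $S$. Let $V_d(S)\subseteq K^n$ be their set of common zeros. Thus $S\subseteq V_e(S)\subseteq V_d(S)$ when $d\le e$.

*Step 1. There is a number $E$, computable from $n$ and $D$, such that for every $S$,*

$$V_d(S)=V_{dD}(S)\quad\text{for some $d$ with }D\le d\le E. \tag{1}$$

For $D=1$, take $E=1$. Otherwise, call a sequence of monomials $\mu_1,\mu_2,\dots$ in $n$ variables *bad* if $\deg\mu_i\le D^{i+1}$ for all $i$ and no term divides a later one. The finite bad sequences form a finitely branching tree, which has no infinite branch by Dickson's lemma. By König's lemma this tree is finite. Exhaustive search therefore finds an $L\ge1$ such that no bad sequence has length $L$. Put $E=D^L$.

Suppose (1) fails for some $S$. Then, for each $i=1,\dots,L$, some polynomial in $I_{D^{i+1}}(S)$ does not vanish on all of $V_{D^i}(S)$. Choose such a polynomial $p_i$ whose leading monomial $\mu_i$ is least in the degree-lexicographic order, and scale its leading coefficient to 1.

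By the choice of $L$, there are $i<j$ with $\mu_i\mid\mu_j$. The polynomial

$$p=p_j-(\mu_j/\mu_i)\,p_i$$

lies in $I_{D^{j+1}}(S)$. It coincides with $p_j$ on $V_{D^j}(S)$, because $p_i\in I_{D^j}(S)$. So $p$ was also a candidate for $p_j$, and its leading monomial is smaller. This contradiction proves (1).

*Step 2. Choosing the height.* Let $N=\binom{n+E}{n}$, the dimension of the space of polynomials of degree at most $E$. Let $S_m$ be the set of values of trees of height at most $m$. The chain $I_E(S_0)\supseteq I_E(S_1)\supseteq\cdots$ has at most $N$ strict steps, so

$$I_E(S_m)=I_E(S_{m+1})\quad\text{for some }m\le N. \tag{2}$$

Put $S=S_m$, take $d$ from (1), and let $V=V_d(S)=V_{dD}(S)$.

*Step 3. The set $V$ is closed under every $f_\sigma$.* Let $p\in I_d(S)$. By (2), $p$ vanishes on $S_{m+1}$, so $F=p\circ f_\sigma$ vanishes on $S^r$. Also, $F$ has degree at most $dD$ in each argument.

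We replace the factors $S$ by $V$ one at a time. Suppose $F$ vanishes on $V^{i-1}\times S^{r-i+1}$, and fix all arguments except the $i$-th in their respective factors. The resulting polynomial lies in $I_{dD}(S)$, so it vanishes on $V$. Hence $F$ vanishes on $V^i\times S^{r-i}$.

After $r$ steps, $F$ vanishes on $V^r$. Since $p\in I_d(S)$ was arbitrary, $f_\sigma(V^r)\subseteq V$. This includes the case $r=0$.

It follows that $V$ contains the value of every tree. The polynomial $g$ lies in $I_d(S)$, since $D\le d$ and $m\le N$. So $g$ vanishes on $V$. ∎

## 4. The forest polynomial

Put $c_a=4a+2$, and regard holes as variables. For a context $h$, define $P(h)\in\mathbb Z[x][Y]$ by

$$P(\emptyset)=1,\qquad P(h+h')=P(h)P(h'),\qquad P(a(h))=xP(h)+c_a,\qquad P(y)=y. \tag{3}$$

By induction on $h$,

$$P(h[y:=h'])=P(h)[y:=P(h')], \tag{4}$$

and likewise for simultaneous substitution.

**Lemma 4.** *The map $P$ is injective.*

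**Proof.** First consider forests. By (3), $P(h)$ is monic, its degree is the number of nodes, and all its nonleading coefficients are even. The polynomial of a tree $a(h)$ has constant term $c_a\equiv2\pmod4$, so it is irreducible by Eisenstein's criterion.

By unique factorisation, the polynomial of a forest determines the multiset of polynomials of its trees. Each of these has the form $xP(h)+c_a$, which determines $a$ and $P(h)$. By induction on size, it determines the tree $a(h)$.

For contexts, replace each hole $y$ by a leaf with its own fresh label $b_y$. This maps contexts injectively to forests. The polynomial of the resulting forest is obtained from that of the context by the substitutions $y:=x+c_{b_y}$. So the polynomial of a context determines the context. ∎

If $h$ has at most $M$ hole occurrences, then $P(h)$ has degree at most $M$ in $Y$. The *code* of $h$ is the list of its coefficients at all $Y$-monomials of degree at most $M$. This is a vector of fixed length over $\mathbb Z[x]$, and it determines $h$.

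The coefficients of a product or a substitution are polynomials in the coefficients of its arguments. By (3) and (4), every operation, and hence every term, is therefore computed on codes by a polynomial map over $\mathbb Z[x]$. For example, with one hole the code of $p+qy$ is $(p,q)$, and substitution is

$$((p,q),(p',q'))\mapsto(p+qp',\,qq').$$

This also proves the theorem of [3] that these algebras of contexts are simulated by $(\mathbb Q[x],+,\times)$.

## 5. Proof of Theorem 1

### (a) Register automata

Forgetting the registers gives a finite tree automaton for the domain. It remains to decide whether $T_1$ and $T_2$ agree.

Form the product automaton, which runs both on the same input and keeps the registers of both. Use its rules as a ranked alphabet. A tree over this alphabet is a *run* if the states match along every edge.

We give these trees values over $K=\mathbb Q(x)$. A value has coordinates for the codes of all registers, and one further coordinate $s_q$ for each state $q$. The rule $\sigma(q_1,\dots,q_r)\to q$ acts on the code coordinates by the polynomial maps of its updates. It also sets

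$$s_q:=\prod_{i=1}^r s_{q_i}^{(i)},\qquad s_{q'}:=0\quad(q'\ne q),$$

where the superscript $(i)$ refers to the $i$-th child. By induction, $s_q$ is 1 on runs ending in $q$ and 0 on all other trees. On a run, the code coordinates hold the codes of the registers.

For each pair $q$ of final states and each code coordinate $j$, form the polynomial

$$g_{q,j}=s_q\cdot(o^1_{q,j}-o^2_{q,j}),$$

where $o^i_{q,j}$ computes coordinate $j$ of the code of the output of $T_i$. By Lemma 4, all the $g_{q,j}$ vanish at the value of a tree unless that tree is an accepting run with two different outputs, in which case some $g_{q,j}$ does not.

Let $n$ be the number of coordinates, and let $D\ge1$ bound the degrees of all the maps and of all the $g_{q,j}$. Both numbers are computable from the automata. By Lemma 3, $T_1$ and $T_2$ agree if and only if they agree on inputs of height at most $N(n,D)$. This is a finite check. ∎

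### (b) MSO transductions

**Inputs.** Use the first-child/next-sibling encoding. A binary tree with labelled internal nodes describes a forest on those nodes: $v$ is a child of $u$ if it is reached from $u$ by one left step followed by any number of right steps. This relation is MSO-definable, and every forest arises in this way. After rewriting the formulas, we may therefore assume that inputs are binary trees.

The domains are defined by the sentences $\exists\bar X\,\delta$, so they are effectively regular. To decide agreement, write the parameters of both transductions into the input labels. We now have parameter-free transductions $T_1,T_2$, and must decide whether $T_1(t)=T_2(t)$ for all $t$ satisfying $\delta=\delta_1\wedge\delta_2$.

**Markings.** Let $W$ be the finite set consisting of $1$, $x$, and the constants $c_a$ of the output labels. A *marking* of a forest assigns an element of $W$ to each node, subject to two rules:

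- a node labelled $a$ that is a root, or whose parent is marked $x$, is marked $x$ or $c_a$;
- every other node is marked $1$.

The *weight* of a marking is the product of its marks. Then

$$P(h)=\text{the sum of the weights of all markings of }h. \tag{5}$$

Indeed, the right side satisfies (3). The empty forest has one marking, of weight 1. A marking of $h+h'$ is a pair of markings. A marking of $a(h)$ either marks the root $c_a$ and everything else $1$, or marks the root $x$ and restricts to an arbitrary marking of $h$.

**Counting markings on the input.** Suppose $T_1$ has $k$ copies. A *decoration* of $t$ gives each node $u$ a tuple $(w_1(u),\dots,w_k(u))\in W^k$. Its weight is the product of all entries. Call it *good* if:

- $t$ satisfies $\delta$;
- $w_i(u)=1$ whenever $(u,i)$ is not a node of $T_1(t)$;
- the map $(u,i)\mapsto w_i(u)$ on the nodes of $T_1(t)$ is a marking.

When $t$ satisfies $\delta$, good decorations correspond bijectively to markings of $T_1(t)$, with the same weights.

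The three conditions are expressible in MSO using $\delta$, $\nu$ and $\varepsilon$. So good decorated trees are recognised by a complete deterministic bottom-up automaton, with states $Q_1$, accepting states $F_1$ and transition function $\Delta$.

Let $v_q(t)$ be the total weight of the decorations of $t$ on which this automaton reaches $q$. By determinism,

$$v_q(\sigma(t_1,\dots,t_r))=\sum_{\substack{w\in W^k,\ q_1,\dots,q_r\in Q_1\\ \Delta((\sigma,w),q_1,\dots,q_r)=q}} w_1\cdots w_k\;v_{q_1}(t_1)\cdots v_{q_r}(t_r).$$

This recurrence is linear in each child. Do the same for $T_2$, with a disjoint state set $Q_2$, and concatenate the two vectors. By (5), the linear form

$$g=\sum_{q\in F_1}v_q-\sum_{q\in F_2}v_q$$

takes the value $P(T_1(t))-P(T_2(t))$ if $t$ satisfies $\delta$, and 0 otherwise.

Apply Lemma 4, and Lemma 3 with $K=\mathbb Q(x)$ and $D=1$. The transductions agree if and only if they agree on all trees of height at most $|Q_1|+|Q_2|+1$. This is a finite check. ∎

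## 6. Proof of Theorem 2

Represent the counter value $i$ by the falling factorial

$$e_i=x(x-1)\cdots(x-i+1),\qquad e_0=1.$$

The following $\mathbb Q$-linear operators are terms over addition, multiplication and substitution:

$$\mathsf{inc}\,p=x\,p(x-1),\qquad \mathsf{dec}\,p=p(x+1)-p(x),\qquad \mathsf{zero}\,p=p(0),\qquad \mathsf{skip}\,p=p.$$

They satisfy the classical identities

$$\mathsf{inc}\,e_i=e_{i+1},\qquad
\mathsf{dec}\,e_i=\begin{cases}i\,e_{i-1}&i>0,\\0&i=0,\end{cases}\qquad
\mathsf{zero}\,e_i=\begin{cases}0&i>0,\\e_0&i=0.\end{cases} \tag{6}$$

The first and third are immediate. For the second, when $i>0$, factor out $e_{i-1}$ to leave $(x+1)-(x-i+1)=i$. Thus a legal counter operation gives a nonzero multiple of the correct polynomial, and an illegal one gives 0.

Write the instructions of a deterministic two-counter machine as $(q,\alpha,\beta,q')$, where $\alpha,\beta\in\{\mathsf{inc},\mathsf{dec},\mathsf{zero},\mathsf{skip}\}$ act on the two counters. Here $\mathsf{dec}$ requires a positive counter and $\mathsf{zero}$ requires a zero counter. At most one instruction is enabled in any configuration. Let $q_0$ be the initial state and $q_f$ the target.

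Define a deterministic register automaton $T$ whose states are those of the machine and whose letters are the instructions. It starts in $q_0$ with registers $(A,B)=(1,1)$. In state $q$, on the letter $(q,\alpha,\beta,q')$, it moves to $q'$ and sets

$$(A,B):=(\alpha A,\ \beta B).$$

It outputs $AB$ in state $q_f$, and 0 in every other state.

By (6), after a legal computation ending with counters $(i,j)$, the registers are nonzero rational multiples of $e_i$ and $e_j$. At the first illegal counter operation a register becomes 0, and by linearity it stays 0. Hence $T$ has a nonzero output if and only if the machine reaches $q_f$.

Let $T_0$ be $T$ with every output replaced by 0. Then $T$ and $T_0$ are equivalent exactly when $q_f$ is unreachable.

For functionality, take the disjoint union of $T$ and $T_0$ and rename all unary letters to a single letter. Every input that has an output has the output 0. So this automaton is functional exactly when $q_f$ is unreachable. ∎

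The same identities give a slightly stronger result.

**Proposition 5.** *Over the algebra of Theorem 2, equivalence is undecidable even for deterministic one-state automata on words over one letter.*

**Proof.** Use registers $A_q,B_q$ for each machine state $q$. Initially $A_{q_0}=B_{q_0}=1$ and all others are 0. On each letter, simultaneously set

$$A_{q'}:=\sum_{(q,\alpha,\beta,q')}(\beta B_q)(-1)\cdot\alpha A_q,\qquad
B_{q'}:=\sum_{(q,\alpha,\beta,q')}(\alpha A_q)(-1)\cdot\beta B_q,$$

where the sums range over the instructions entering $q'$.

Suppose the machine is in configuration $(q,i,j)$, the registers $A_q,B_q$ are nonzero rational multiples of $e_i,e_j$, and all other registers are 0. By (6), only an enabled instruction contributes to the sums. Its scalar factors are nonzero, because $e_l(-1)=(-1)^l\,l!$ for every $l$. So the same description holds after the next machine step. If no instruction is enabled, all registers become 0 and stay 0.

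The automaton with output $A_{q_f}$ is therefore equivalent to the constant-zero automaton exactly when $q_f$ is unreachable. ∎
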